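\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\PI}{\mathbb P_{\rm IIC}}
\newcommand{\dd}{\mathsf d}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Quantum transport at the percolation threshold]{Exact Quantum Transport Exponents for High-Dimensional Divergence-Type Random Operators at the Percolation Threshold}
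\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the quantum transport exponents of the random divergence-gradient operator on $\Z^d$, $d\ge11$, when the conducting edges form a critical percolation. The graph Laplacian of critical percolation is included. Up to powers of $\log T$, the expected $q$-th moment of the position operator grows like $T^{(q-6)_+/6}$ for every $q>0$. On the incipient infinite cluster the moment grows almost surely like $T^{(q-4)_+/6}$. The main step is a bound on the Green's function at all energies, which shows that a wave of small energy $E$ is confined to its own wavelength $E^{-1/3}$. This is the Ioffe--Regel behavior that physicists have predicted for fractons.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

A disordered medium can carry waves even when it localizes them at every typical energy. It is enough that the localization length diverges at one exceptional energy. The resulting transport exponents have been computed for some one-dimensional operators, such as the random dimer model \cite{JSS,JS} and random mosaic operators \cite{NX}. For an operator in divergence form the energy $0$ is always exceptional, because constants are annihilated. Li, Wang and Zhang \cite{LWZ} studied this mechanism on $\Z$ with uniformly elliptic i.i.d.\ coefficients. For $q\ge4$ they placed the expected $q$-th moment between $T^{q/2-2}$ and $T^{q-1/5+o(1)}$. They also discuss two settings that their transport bounds do not cover: higher dimensions, and coefficients that are not bounded away from zero. In this paper we find the exact exponents in a basic case that has both features.

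Let $(a_e)$ be i.i.d.\ nonnegative random variables on the nearest-neighbor edges of $\Z^d$. The div-grad operator on $\ell^2(\Z^d)$ is
\begin{equation}\label{eq:H}
(H\phi)(x)=\sum_{y\sim x}a_{xy}\big(\phi(x)-\phi(y)\big).
\end{equation}
An edge is \emph{open} if $a_e>0$. Let $p_c$ be the threshold of bond percolation on $\Z^d$. We assume that
\begin{equation}\label{eq:ass}
d\ge11,\qquad \P(a_e>0)=p_c,\qquad a_e\in\{0\}\cup[a_-,a_+]\quad\text{with }0<a_-\le a_+<\infty .
\end{equation}
Nothing else is required of the law. If $a_-=a_+=1$, then $H$ is the Laplacian of the critical percolation graph. Put $\psi_t=e^{-itH}\delta_0$ and
\[
M^q(t)=\sum_{x\in\Z^d}|x|^q|\psi_t(x)|^2,\qquad M^q_T=\frac1T\int_0^\infty e^{-t/T}M^q(t)\,dt .
\]
If $\P(a_e>0)<p_c$, the cluster of the origin has an exponential tail and $\E M^q_T$ is bounded for every $q$. So \eqref{eq:ass} is the first density at which transport can occur.

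\begin{theorem}\label{thm:mean}
Assume \eqref{eq:ass}. For every $q>0$ there is $C$ such that, for all large $T$,
\[
(\log T)^{-C}\,T^{(q-6)_+/6}\le \E M^q_T\le(\log T)^{C}\,T^{(q-6)_+/6}.
\]
In particular
\[
\beta_q:=\lim_{T\to\infty}\frac{\log\E M_T^q}{q\log T}=\max\Big\{0,\ \frac16-\frac1q\Big\}.
\]
\end{theorem}

Critical clusters are finite. To obtain an almost sure statement we condition the origin to lie in an infinite cluster. This gives the law $\PI$ of the \emph{incipient infinite cluster}, recalled in Section~\ref{sec:basic}.

\begin{theorem}\label{thm:iic}
Assume \eqref{eq:ass}. For every $q>0$ there is $C$ such that, $\PI$-almost surely, for all large $T$,
\[
(\log T)^{-C}\,T^{(q-4)_+/6}\le M^q_T\le(\log T)^{C}\,T^{(q-4)_+/6}.
\]
The same bounds hold for $\E_{\rm IIC}M^q_T$. Thus the almost sure and the averaged transport exponents both equal $\max\{0,\frac16-\frac2{3q}\}$.
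\end{theorem}

\begin{remark}\label{rem:main}
Both upper bounds also hold without time averaging, with $M^q(T)$ in place of $M^q_T$. If $|x|$ is replaced by the graph distance $\dd(0,x)$ in the cluster, the powers of $T$ become $(q-3)_+/3$ and $(q-2)_+/3$. We prove the lower bounds only for time averages. We make no claim about densities above $p_c$, which include uniformly elliptic coefficients.
\end{remark}

The exponents have a simple interpretation. A ball of radius $\rho$ in the metric $\dd$ has about $\rho^2$ vertices, resistance about $\rho$, and Euclidean size $\rho^{1/2}$. Its slowest modes have energy about $\rho^{-3}$, and they carry a fraction $\rho^{-2}$ of $\delta_0$. They begin to move at time $T\approx\rho^3$, and then contribute $\rho^{q/2-2}$ to the moment. Under $\P$ there is another factor $1/\rho$, the probability that the cluster is this large.

This picture is correct only if no faster mode travels farther. In the model of \cite{LWZ} the localization length $E^{-1}$ is much larger than the wavelength $E^{-1/2}$. For the vibrations of critical clusters, called fractons \cite{AO,RT}, the two lengths are expected to be comparable. This is the Ioffe--Regel picture of \cite{AAEO}; see \cite{KBS} for numerical work. The next theorem gives the corresponding bound on the Green's function $G^z=(H-z)^{-1}$. Put
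\[
\rho(z)=\max\{1,|z|^{-1/3}\}.
\]

\begin{theorem}\label{thm:green}
Assume \eqref{eq:ass}. There is an absolute constant $C_*$ with the following property. For every $N$ and all large $T$, with probability at least $1-T^{-N}$ under $\P$ and under $\PI$,
\[
\Big(\sum_{x:\ \dd(0,x)>\rho(z)(\log T)^{C_*}}|G^z(x,0)|^2\Big)^{1/2}\le\frac{T^{-N}}{(1+|z|)^2}
\qquad\text{for all $z$ with }\im z=\frac1{2T}.
\]
\end{theorem}

The closest rigorous work concerns diffusion. Kozma and Nachmias \cite{KN} proved the Alexander--Orbach conjecture in high dimensions. They showed that random walk on the incipient infinite cluster needs time $\rho^{3+o(1)}$ to travel a distance $\rho$; see \cite{HHH} for Euclidean distances. Theorem~\ref{thm:iic} is a quantum counterpart of their result. The front of the wave packet moves like the random walk, but it carries only a fraction $T^{-2/3}$ of the mass. For percolation Laplacians off criticality, the integrated density of states near $0$ was studied in \cite{KM,MS}. To our knowledge, no transport exponent was previously known for \eqref{eq:H} at criticality, and none with a positive value for i.i.d.\ coefficients in dimension $d>1$.

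Volume and resistance estimates suffice for the random walk. They cannot give Theorem~\ref{thm:green}, which is an interference effect. A critical cluster has loops and dependent geometry, and the disorder may take only two values. We first show that every long open path must pass through a subgraph that is attached to the rest by two edges. Inside such a subgraph we find many edges whose states are conditionally independent. At low energy, these edges attach branches whose size is comparable to the wavelength. The transfer matrix then grows by a quantitative form of Furstenberg's argument \cite{F}, in the $L^2$ setting used by Shubin, Vakilian and Wolff \cite{SVW}.

Section~\ref{sec:basic} collects the geometric facts. Section~\ref{sec:transfer} contains the transfer matrix estimates, and Section~\ref{sec:green} deduces Theorem~\ref{thm:green}. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and upper bounds on the dynamics. The percolation estimates are proved in Appendix~\ref{sec:app}.

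We write $p=p_c$ and $a_e=\omega_ec_e$, where $\omega$ is critical percolation and $c_e\in[a_-,a_+]$ is independent of $\omega$. We fix the $c_e$; all estimates are uniform in them. Constants $c,C$ depend only on $d,a_\pm,q$. Throughout, $T$ is large and
\[
\eta=\frac1{2T},\qquad K=(\log T)^4 .
\]
An event is \emph{overwhelming} if its complement has probability $O(T^{-N})$ for every $N$, uniformly in the parameters. An intersection of polynomially many such events is overwhelming. Lengths are rounded to integers without comment, and no power of $K$ is optimized.

\section{Basic Facts on Critical Clusters}\label{sec:basic}

Let $\cC(x)$ be the open cluster of $x$ and $\dd$ the graph distance along open edges. Put $B(x,n)=\{y:\dd(x,y)\le n\}$ and $\partial B(x,n)=\{y:\dd(x,y)=n\}$. Geodesics and balls always refer to $\dd$. A \emph{bridge} of a graph is an edge that lies on no cycle. An edge is \emph{pivotal} for connected vertices $y,y'$ if every open path from $y$ to $y'$ uses it. Let $\tau_{p'}(x)=\P_{p'}(x\in\cC(0))$, $\tau=\tau_p$ and $\langle x\rangle=1+|x|$. We use the following published results, all valid for $d\ge11$:
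\begin{gather}
c\langle x\rangle^{2-d}\le\tau(x)\le C\langle x\rangle^{2-d},\label{eq:tau}\\
\tau_{p'}(x)\le C\langle x\rangle^{2-d}e^{-c(p-p')^{1/2}|x|}\qquad(0<p'\le p),\label{eq:HMS}\\
\E|B(0,n)|\le Cn,\qquad c/n\le\P(\partial B(0,n)\ne\emptyset)\le C/n\qquad(n\ge1).\label{eq:KN}
\end{gather}
These are, in order, \cite{Hara,FH}, \cite[Theorem 1.1]{HMS} and \cite[Theorems 1.2 and 1.3]{KN}. In particular all clusters are $\P$-almost surely finite.

The measure $\PI$ is defined on cylinder events by $\PI(F)=\lim_{|x|\to\infty}\P(F\mid x\in\cC(0))$; see \cite{HJ,FH}. Suppose that $F$ depends only on the edges inside $[-n,n]^d$. If $x\in\cC(0)$ lies outside this box, then a vertex of the box is joined to $x$ without using these edges. Independence and \eqref{eq:tau} give
\begin{equation}\label{eq:transfer}
\PI(F)\le Cn^d\,\P(F).
\end{equation}
So an overwhelming event that depends on a box of polynomial size is also overwhelming under $\PI$.

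\begin{lemma}\label{lem:good}
There is $c_1>0$ such that the following statements hold on an overwhelming event, for all $x\in\Lambda:=[-T^2,T^2]^d$ and $1\le n\le T$.
\begin{itemize}
\item[(G1)] $|B(x,n)|\le Kn^2$.
\item[(G2)] If $\partial B(x,n)\ne\emptyset$, then $|B(x,n)|\ge n^2/K$.
\item[(G3)] If $n\ge K^2$, every geodesic of length $n$ from $x$ has at least $c_1n$ edges that lie on no open cycle of length at most $nK^{-2}$.
\item[(G4)] Suppose that a bridge at $x$ splits $\cC(x)$ into $D$ and $D'$ with $|D|\le T$. Then at most $K|D|^{1/2}$ edges of $\Z^d$ join $D$ to $D'$.
\item[(G5)] $|v|\le K\,\dd(0,v)^{1/2}$ for all $v\in B(0,T)$.
\item[(G6)] $|B(0,T)\cap[-n,n]^d|\le Kn^4$.
\end{itemize}
\end{lemma}

By \eqref{eq:transfer}, all of these except (G4) are also overwhelming under $\PI$. We use (G4) only under $\P$.

Call a \emph{near-cycle} a self-avoiding open path whose endpoints are at $\ell^\infty$-distance at most $10$. An open graph is \emph{$r$-clean} if all its near-cycles have length less than $r$. Its cycles then have length at most $r$. Moreover, two of its vertices that are connected and at $\ell^\infty$-distance at most $10$ have graph distance less than $r$.

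\begin{lemma}\label{lem:annulus}
Let $K^{20}\le L\le T/K$, and let $\mathcal A_j$ be the open graph induced on $\{x:j\le\dd(0,x)\le j+L\}$. On an overwhelming event, $\mathcal A_j$ is $L^{3/4}$-clean for some $1\le j\le(K-1)L$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{sec:app}. A \emph{segment} is a finite connected induced open subgraph that is joined to the remaining vertices by exactly two open edges. We call one of these the entry edge and the other the exit edge. Their endpoints in the segment are its entry and its exit.

\begin{lemma}\label{lem:segment}
Assume {\rm(G1)} and {\rm(G2)}. Let $K\le\lambda\le T/2$, and let $\gamma$ be a geodesic of length at most $\lambda$ starting at $x_0\in[-2T,2T]^d$. Let $\mathcal N$ be the open graph induced on $\{x:\dd(x,\gamma)\le\lambda\}$. Suppose that $e_0,\dots,e_m$ are edges of $\gamma$, in order, that are bridges of $\mathcal N$, and that $m\ge50K^2$. Then one of the $m$ components of $\mathcal N\setminus\{e_0,\dots,e_m\}$ between consecutive $e_i$ is a segment. It is contained in $B(x_0,2\lambda)$.
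\end{lemma}

\begin{proof}
A component with no vertex at distance $\lambda$ from $\gamma$ is a segment. If a component has such a vertex, let $w$ be the midpoint of a shortest path from that vertex to $\gamma$. The ball $B(w,\lambda/3)$ lies in $\mathcal N$ and avoids $\gamma$, so it lies in the component. By (G2) it has at least $\lambda^2/(10K)$ vertices. Since $\mathcal N\subset B(x_0,2\lambda)$ has at most $4K\lambda^2$ vertices, at most $40K^2$ components are of this kind.
\end{proof}

\section{Lower Bounds on the Transfer Matrices}\label{sec:transfer}

Fix $z$ with $\im z=\eta$, and write $\rho=\rho(z)\le(2T)^{1/3}$. Put
\begin{equation}\label{eq:L}
L=\begin{cases}\rho K^{160}&\text{if }\rho\ge K^{600}\quad\text{(low energy)},\\ K^{4000}&\text{if }\rho<K^{600}\quad\text{(high energy)},\end{cases}
\qquad r=L^{3/4}.
\end{equation}
This section proves the following estimate under $\P$.

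\begin{proposition}\label{prop:clean}
Let $y,y'\in[-T,T]^d$. On an overwhelming event, if $\cC(y)$ is $r$-clean and $LK^{-5}\le\dd(y,y')\le L$, then $|G^z(y,y')|\le e^{-K}$.
\end{proposition}

\subsection{Graphs in series}
Let $P$ be a finite connected weighted graph with an entry $x$ and an exit $x'$. Let $H_P$ be its own operator \eqref{eq:H}, and put $g=g_P=(H_P-z)^{-1}$. Suppose that $P$ is attached to a larger graph by edges $\{x^-,x\}$ and $\{x',x^+\}$. A function with $(H-z)\phi=0$ on $P$ satisfies
\begin{equation}\label{eq:current}
(H_P-z)\phi=-J\delta_x+J'\delta_{x'},
\end{equation}
where $J=a_{x^-x}(\phi(x)-\phi(x^-))$ and $J'=a_{x'x^+}(\phi(x^+)-\phi(x'))$. If $g_{xx'}\ne0$, solving \eqref{eq:current} gives
\begin{equation}\label{eq:A}
\binom{\phi(x')}{J'}=A_P\binom{\phi(x)}{J},\qquad
A_P=\frac1{g_{xx'}}\mat{g_{x'x'}}{g_{xx}g_{x'x'}-g_{xx'}^2}{1}{g_{xx}}\in SL(2,\C).
\end{equation}
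Passing along an edge of conductance $a$ multiplies the data by $U(1/a)$, where $U(w)=\left(\begin{smallmatrix}1&w\\0&1\end{smallmatrix}\right)$.

Now let $\cC$ be a finite connected graph with entry $y$ and exit $y'$, cut into pieces along some pivotal edges. If all pieces have $g_{xx'}\ne0$, then $g_{\cC}(y,y')\ne0$, and $A_\cC$ is the ordered product of the matrices of the pieces and the edges. Since $\|g_\cC\|\le1/\eta$,
\begin{equation}\label{eq:gA}
|g_\cC(y,y')|\le C\eta^{-2}\|A_\cC\|^{-1}.
\end{equation}
If some piece $P$ has $g_{xx'}=0$, then $g_\cC(y,y')=0$. To see this, take $\phi=g_\cC\delta_{y'}$, so that $\phi(x)=-g_{xx}J$. If $P$ is the first piece, then $J=0$ and $\phi(y)=0$. Otherwise $\phi=Jg_{\cC'}\delta_{x^-}$ on the part $\cC'$ that precedes $P$. Hence $J\,(a_{x^-x}^{-1}+g_{xx}+g_{\cC'}(x^-,x^-))=0$. The bracket has positive imaginary part, so again $J=0$ and $\phi(y)=0$.

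\begin{lemma}\label{lem:gap}
There is $c_0>0$ with the following property. Suppose that $m$ of the pieces are random and the others are fixed. Each random piece is determined by its own pair $\xi\in\{0,1\}^2$, and all these variables are independent Bernoulli$(p)$. Suppose that each random piece has transfer matrices $A^\xi$ which, in some basis of $\C^2$, satisfy
\begin{equation}\label{eq:hyp}
(A^{00})^{-1}A^{10}=\mat{1}{s_1}{0}{1}+E_1,\qquad(A^{00})^{-1}A^{01}=\mat{1}{0}{s_2}{1}+E_2,
\end{equation}
with $|s_j|\ge s$ and $\|E_j\|\le c_0s$, where $0<s\le1$. Then $\E|g_\cC(y,y')|^2\le C\eta^{-4}e^{-cms^2}$.
\end{lemma}

\begin{proof}
Regard $L^2(\C P^1)$ as a space of functions on $\C^2\setminus\{0\}$ with $f(wv)=|w|^{-2}f(v)$. Then $\pi(A)f=f\circ A^{-1}$ is a unitary representation of $SL(2,\C)$. The normalized function $f_0(v)=\|v\|^{-2}$ satisfies $\langle f_0,\pi(A)f_0\rangle\ge\|A\|^{-2}$.

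Let $b_1,b_2$ be the two matrices in \eqref{eq:hyp}. We claim that every unit vector $f$ satisfies
\begin{equation}\label{eq:move}
\max_j\|\pi(b_j)f-f\|\ge s/88 .
\end{equation}
The claim is invariant under conjugation, so we work in the given basis. Put $n_j=\lceil10/|s_j|\rceil\le11/s$ and $h_j=b_j^{n_j}$. If $c_0$ is small, then $h_1$ is within $1/10$ of $U(w)$ for some $|w|\ge10$. Indeed, this is clear if $n_1=1$. Otherwise the powers $U(ks_1)$, $k\le n_1$, have norm at most $21$, and $n_1\|E_1\|\le11c_0$. Likewise $h_1^{-1}$ is within $1/10$ of $U(-w)$.

Let $X=\{[v_1:v_2]:|v_1|<|v_2|\}$. In the coordinate $v_1/v_2$, the sets $h_1^{\pm1}X$ lie in the discs of radius $|w|/2$ about $\pm w$. So they are disjoint subsets of $X^c$. In the same way, $h_2^{\pm1}X^c$ are disjoint subsets of $X$. Let $\mu$ be the probability measure with density $|f|^2$, and let $\delta$ be the left side of \eqref{eq:move}. For every Borel set $Y$,
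\[
|\mu(h_j^{\pm1}Y)-\mu(Y)|\le2\|\pi(h_j)f-f\|\le\delta':=22\delta/s .
\]
Therefore $2\mu(X)-2\delta'\le\mu(X^c)$ and $2\mu(X^c)-2\delta'\le\mu(X)$. Adding these gives $\delta'\ge1/4$, which is \eqref{eq:move}.

If $p_\xi$ is the probability of $\xi$, then
\[
\|\E\pi(A^\xi)f\|^2=1-\frac12\sum_{\xi,\xi'}p_\xi p_{\xi'}\|\pi(A^\xi)f-\pi(A^{\xi'})f\|^2\le1-cs^2 .
\]
We may assume that all fixed pieces have transfer matrices, and these act unitarily. Independence gives $\E\|A_\cC\|^{-2}\le\|\E\pi(A_\cC)\|\le e^{-cms^2}$. Now apply \eqref{eq:gA}.
\end{proof}

In the next two subsections $y'\in\cC(y)$, and ``pivotal'' refers to $y,y'$. We let $\gamma$ be the first geodesic from $y$ to $y'$ in a fixed ordering of paths, and $n$ its length.

\subsection{Low-energy regime}
Let $\rho\ge K^{600}$ and put
\[
\lambda=\rho K^{-12},\qquad\ell=\lambda K^{-3}.
\]
Then $|z|\lambda^3=K^{-36}$ and $r\le\lambda K^{-18}$. Under the hypothesis of Proposition~\ref{prop:clean} we also have $n\ge\lambda K^{167}$.

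\medskip\noindent\emph{Step 1: independent switches.}
Independently of $\omega$, mark each edge of $\Z^d$ with probability $\eps=1/(\lambda K^2)$. The \emph{backbone} is the union of all self-avoiding open paths from $y$ to $y'$. Let $Q$ be the set of vertices that lie on the backbone or are joined to it by open unmarked edges. For $v\notin Q$, let $D(v)$ be the open cluster of $v$ in $\Z^d\setminus Q$. A \emph{switch} is a marked edge $f=\{u,v\}$, open or closed, with $u\in Q$ and $v\notin Q$, such that $f$ is the only marked edge between $Q$ and $D(v)$. Its \emph{root} is $u$ and its \emph{branch} is $D_f=D(v)$.

All unmarked edges that leave $Q$ are closed. So $f$ is the only edge that can attach $D_f$ to anything else, and no self-avoiding path from $y$ to $y'$ uses it. Changing the states of switches therefore does not change the backbone, $\gamma$, the pivotal edges, $Q$, the sets $D(v)$, or the set of switches. Fix the marks, and call two configurations equivalent if they differ only on switches. Conditionally on the equivalence class, the states of the switches are independent Bernoulli$(p)$.

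Divide $\gamma$ into stretches of length $\ell$. Let $e_i$ be the first pivotal edge in the stretch numbered $2i$, and let $P_i$ be the piece of $\cC(y)$ between $e_i$ and $e_{i+1}$. (If some $e_i$ does not exist, we define no pieces.) A pair of switches $f_1,f_2$ with roots in $P_i$ is \emph{valid} if
\begin{itemize}
\item both branches have between $\lambda^2K^{-14}$ and $4K\lambda^2$ vertices, and diameter at most $4\lambda$;
\item the roots are separated by at least $\lambda K^{-4}$ pivotal edges.
\end{itemize}
Validity depends only on the class. In each piece that has a valid pair, choose the first one in a fixed ordering. Now condition also on the states of all switches that were not chosen. Call a piece \emph{active} if it has a chosen pair and, with both chosen switches open, it has at most $12K\lambda^2$ vertices and diameter at most $20\lambda$. The set of active pieces is determined by the conditioning. The chosen switches are still independent Bernoulli$(p)$.

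\medskip\noindent\emph{Step 2: active pieces satisfy \eqref{eq:hyp}.}
Let $P$ be an active piece in any of its four states, with entry $x$ and exit $x'$. Let $\Gamma$ be the inverse of $H_P$ with a Dirichlet condition at $x$, and put $h=\Gamma\delta_{x'}$. The entries of $\Gamma$ are nonnegative and bounded by effective resistances, hence by $R:=20\lambda/a_-$. Put
\[
t_v=h(v)/R\in[0,1],\qquad\theta=12K\lambda^2R|z|\le CK^{-35}.
\]
Pairing \eqref{eq:current} with $1$ and with $h$ gives
\begin{equation}\label{eq:pair}
J'=J-z\sum_v\phi(v),\qquad\phi(x')-h(x')J'=\phi(x)+z\sum_vh(v)\phi(v).
\end{equation}
Moreover \eqref{eq:current} is equivalent to the first of these identities together with $\phi=\phi(x)+J'h+z\Gamma\phi$. The operator $z\Gamma$ has norm at most $\theta$ on $\ell^\infty(P)$. So the data $(\phi(x),J)$ can be prescribed freely, $A_P$ exists, and
\[
\phi(v)=\phi(x)+t_vRJ+O(\theta)\big(|\phi(x)|+R|J|\big).
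\]
Insert this in \eqref{eq:pair}. With $S=\operatorname{diag}(1,R)$ we obtain
\[
S\,U(h(x'))^{-1}A_P\,S^{-1}=I+zR\sum_{v\in P}N(t_v)+O(\theta^2),\qquad N(t)=\binom{t}{-1}\begin{pmatrix}1&t\end{pmatrix}.
\]
Attaching $D_{f_j}$ does not change $h$ on the rest of $P$, and $h$ is constant on $D_{f_j}$. Call this constant $Rt_j$. After conjugation by $S$, the two matrices in \eqref{eq:hyp} are therefore
\[
I+zR|D_{f_j}|\,N(t_j)+O(\theta^2),\qquad j=1,2.
\]

The function $h$ is the potential of a unit current, so it increases by at least $1/a_+$ across each pivotal edge. The maximum principle gives $|t_1-t_2|\ge cK^{-4}$. Put $v_j=(t_j,-1)^{\mathsf T}$. Then $N(t_j)v_j=0$, $N(t_1)v_2=(t_2-t_1)v_1$ and $N(t_2)v_1=(t_1-t_2)v_2$. In the basis $v_1,v_2$ we get \eqref{eq:hyp} with
\[
|s_j|=|z|R|D_{f_j}||t_1-t_2|\ge cK^{-54},\qquad\|E_j\|\le CK^4\theta^2\le CK^{-66}.
\]
So Lemma~\ref{lem:gap} applies with $s=K^{-55}$. By Markov's inequality,
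\begin{equation}\label{eq:active}
\P\big(\text{at least $K^{148}$ pieces are active, and }|G^z(y,y')|>e^{-K}\big)\le C\eta^{-4}e^{2K-cK^{38}}.
\end{equation}

\medskip\noindent\emph{Step 3: many pieces are active.}
Fix $\omega$ satisfying (G1)--(G4) and the hypothesis of Proposition~\ref{prop:clean}. Only the marks are random in this step. All cycles in $\cC(y)$ have length at most $r$. By (G3), a fraction $c_1$ of the edges of every geodesic considered below are bridges. In particular all $e_i$ exist.

Group the pieces into blocks of $50K^2$ consecutive ones. The part of $\gamma$ in a block has length less than $\lambda$. By Lemma~\ref{lem:segment} and (G1), each block contains a piece with at most $4K\lambda^2$ vertices and diameter at most $4\lambda$. Call such a piece \emph{light}. There are at least $n/\lambda\ge K^{167}$ light pieces. A light piece that has a valid pair is active.

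A light piece $P$ contains a full stretch of $\gamma$. Let $\sigma_1,\sigma_2$ be its first and last thirds, and put $b=\ell K^{-3}$. The ball of radius $\ell/10$ about the midpoint of $\sigma_j$ has at least $\ell^2/(200K)$ vertices. If all of them were within distance $b$ of $\gamma$, the ball would be covered by $\ell/b$ balls of radius $2b$. These contain at most $4Kb\ell=4\ell^2K^{-2}$ vertices, a contradiction. Hence there is a geodesic $\alpha_j\subset P$ of length $b$ that starts on $\sigma_j$ and whose $k$-th vertex is at distance $k$ from $\gamma$.

Let $F_j$ be the set of bridges in the second quarter of $\alpha_j$, so that $|F_j|\ge c_1b/4$. For $f\in F_j$, let $D\subset P$ be the side of $f$ that does not contain $\gamma$. It contains the ball of radius $b/5$ about the vertex $\alpha_j(3b/4)$. Thus
\[
\lambda^2K^{-14}\le b^2/(30K)\le|D|\le4K\lambda^2,
\]
and $D$ has diameter at most $4\lambda$. The middle third of the stretch contains at least $c_1\ell/3\ge\lambda K^{-4}$ pivotal edges, and these separate $\alpha_1$ from $\alpha_2$.

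Reveal the marks on the open edges first. Say that $P$ \emph{succeeds} if, for $j=1,2$, exactly one edge $f_j$ of $\alpha_j$ is marked, and $f_j\in F_j$. This has probability at least
\[
\big(\tfrac14c_1\eps b(1-\eps)^b\big)^2\ge cK^{-16},
\]
independently for different pieces. So with overwhelming probability we can select $m=K^{149}$ light pieces that succeed.

In such a piece the near endpoint of $f_j$ lies in $Q$, and the side $D$ cut off by $f_j$ is disjoint from $Q$. Therefore $f_j$ is a switch with branch $D$, unless a closed edge between $D$ and $\cC(y)\setminus D$ is marked. By (G4) there are at most $2K^{3/2}\lambda$ such closed edges for each branch. Now reveal the marks on the closed edges. The number of marked edges in the union of these $2m$ sets is dominated by a binomial variable with mean $4K^{-1/2}m$. It is at most $m/4$ with overwhelming probability. Each such edge touches at most two of the branches. So at least $m/2\ge K^{148}$ light pieces have a valid pair and are active.

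Together with \eqref{eq:active}, this proves Proposition~\ref{prop:clean} at low energy.\qed

\subsection{High-energy regime}
Now $|z|\ge K^{-1800}$, $r=K^{3000}$ and $n\ge K^{3995}$. A branch of unknown shape may be invisible at some energies, so we use an explicit pattern instead.

Let $\mathbf e_1,\mathbf e_2$ be coordinate vectors. There is a \emph{gadget} at $x$ if the following two conditions hold.
\begin{itemize}
\item The straight path from $x-\mathbf e_1$ to $x+2\mathbf e_1$ is open.
\item All other edges that touch $x$, $x+\mathbf e_1$, $x+\mathbf e_2$ or $x+\mathbf e_1+\mathbf e_2$ are closed, except possibly the two \emph{leaf edges} $\{x,x+\mathbf e_2\}$ and $\{x+\mathbf e_1,x+\mathbf e_1+\mathbf e_2\}$.
\end{itemize}
The states of the leaf edges are unrestricted. The gadget is pivotal if $\{x,x+\mathbf e_1\}$ is pivotal. The next lemma is a pattern theorem, proved by local modification in the manner of Kesten \cite{Kes} and Aizenman and Grimmett \cite{AG}.

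\begin{lemma}\label{lem:pattern}
Fix $n\ge rK^2$. Let $\mathcal B$ be the event that $\cC(y)$ is $r$-clean, $\dd(y,y')=n$, there are at least $c_1n$ pivotal edges, and there are fewer than $n/K$ pivotal gadgets. Then $\P(\mathcal B)\le(C/K)^K$.
\end{lemma}

\begin{proof}
Let $k=\lceil K\rceil$. A set $X$ of $k$ vertices of $\gamma$ is \emph{eligible} if each is the first endpoint of a pivotal edge, each is at distance at least $2r$ from $y$ and $y'$, and their mutual distances are at least $5r$. On $\mathcal B$ there are at least $(c_1n/2)^k/k!$ eligible sets.

Fix an eligible $X$ and put $\square_x=x+[-2,2]^d$ for $x\in X$. By cleanness, no edge touches two of these boxes, and all vertices of $\cC(y)$ in $\square_x$ are within distance $r$ of $x$. Let $u_x,u_x'$ be the first and last vertices of $\gamma$ in $\square_x$. The subpaths $\gamma[u_x,u_x']$ are disjoint.

Close all edges that touch $\square_x$, except the edge by which $\gamma$ arrives at $u_x$ and the edge by which it leaves $u'_x$. Then open a self-avoiding path in $\square_x$ from $u_x$ to $u'_x$ that runs through the straight path of the gadget at $x$ and avoids the two leaves. Such a path exists by Menger's theorem. Indeed, the box is $d$-connected, so it remains $2$-connected when the four gadget vertices are removed.

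In the new configuration $y$ and $y'$ are still connected. The gadget at $x\in X$ is pivotal. Otherwise some open path from $y$ to $y'$ would avoid $\square_x$. Replacing its passages through the other boxes by the old subpaths of $\gamma$ would give an old connection that avoids the pivotal edge at $x$.

Next we count the pivotal gadgets of the new configuration. All their middle edges lie on the rerouted $\gamma$. At most $Ck$ of them involve an edge touching a box, and the others were gadgets before. If one of the latter was not pivotal before, its middle edge lay on an old cycle, and that cycle must meet a box. This edge of $\gamma$ is then within distance $2r$ of $X$. So there are at most $n/K+Ckr\le Cn/K$ pivotal gadgets.

For a deterministic set $X$, let $\mathcal B'_X$ be the event that there are at most $Cn/K$ pivotal gadgets, including one at each point of $X$. We changed only edges that touch the $k$ boxes. Hence $\P(\mathcal B,\ X\text{ eligible})\le C^k\P(\mathcal B_X')$. Summing over $X$ gives
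\[
\frac{(c_1n/2)^k}{k!}\,\P(\mathcal B)\le C^k\,\frac{(Cn/K)^k}{k!}.\qedhere
\]
\end{proof}

Changing a leaf edge of a gadget neither creates nor destroys a gadget. Indeed, a gadget constrains an edge in direction $\mathbf e_2$ only if its upper endpoint has open $\mathbf e_1$-edges or its lower endpoint has closed $\mathbf e_1$-edges. Neither is true of a leaf edge.

Two gadgets share a vertex only if they are consecutive along $\mathbf e_1$. Select greedily a family of vertex-disjoint pivotal gadgets that do not contain $y$ or $y'$. The selection does not depend on the states of their leaf edges. So, conditionally on the family and on all other edges, these states are independent Bernoulli$(p)$. By (G3) and Lemma~\ref{lem:pattern}, on an overwhelming event the hypothesis of Proposition~\ref{prop:clean} implies that at least $n/(4K)$ gadgets are selected.

Each selected gadget is a piece. Put $V(w)=\left(\begin{smallmatrix}1&0\\w&1\end{smallmatrix}\right)$, and let $a$ be the conductance of the middle edge. Eliminating the two leaves, whose conductances when open are $b_1,b_2\in[a_-,a_+]$, gives
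\[
A^\xi=V(\xi_2w_2-z)\,U(1/a)\,V(\xi_1w_1-z),\qquad w_j=-\frac{zb_j}{b_j-z}.
\]
Here $|w_j|\ge c\min\{1,|z|\}$. With $Y=U(1/a)V(-z)$, the matrices in \eqref{eq:hyp} are $V(w_1)$ and $Y^{-1}V(w_2)Y$. In the basis $(0,1)^{\mathsf T}$, $Y^{-1}(0,1)^{\mathsf T}$ they have the required form, with $s_1=-w_1/a$, $s_2=w_2/a$ and $E_j=0$. Lemma~\ref{lem:gap} applies with $s=K^{-1801}$ and $m\ge K^{3993}$, so that $ms^2\ge K^{391}$. Markov's inequality completes the proof of Proposition~\ref{prop:clean}.\qed

\section{Decay of the Green's Function}\label{sec:green}

Keep $z,L,r$ as in \eqref{eq:L}. A \emph{barrier} is a segment $S\subset B(0,KL)\setminus\{0\}$ whose entry $y$ and exit $y'$ satisfy $|g_S(y,y')|\le e^{-K}$. Let $\Omega_z$ be the event that every open path from $0$ to $\partial B(0,KL)$ crosses the exit edge of some barrier in the outward direction.

\begin{lemma}\label{lem:barrier}
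The event $\Omega_z$ is overwhelming under $\P$ and under $\PI$.
\end{lemma}

\begin{proof}
The event depends only on edges that touch $[-T,T]^d$. By \eqref{eq:transfer} it suffices to consider $\P$.

Closing the entry and exit edges of a segment turns it into a whole cluster, and changes probabilities by a bounded factor. Apply Proposition~\ref{prop:clean} and take a union bound over these two edges. On an overwhelming event, every $r$-clean segment in $B(0,KL)\setminus\{0\}$ whose entry and exit are at internal distance between $LK^{-5}$ and $L$ is a barrier. Assume also (G1)--(G3), and let $\mathcal A_j$ be the $r$-clean annulus given by Lemma~\ref{lem:annulus}.

An open path from $0$ to $\partial B(0,KL)$ has a subpath in $\mathcal A_j$ from $\partial B(0,j)$ to $\partial B(0,j+L)$. Take a shortest path in $\mathcal A_j$ with the same endpoints. Let $\gamma$ be the part of it that starts at its first visit to $\partial B(0,j+L/2)$ and has length $\lambda=L/10$. The $\lambda$-neighborhood of $\gamma$ lies in $\mathcal A_j$, so $\gamma$ is a geodesic of the full open graph.

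Divide $\gamma$ into $K^3$ equal stretches. Since $\lambda K^{-5}\ge r$, (G3) shows that each stretch contains a bridge of $\mathcal A_j$. Choose one in every second stretch. Lemma~\ref{lem:segment} gives a segment $S\subset\mathcal A_j$ between two consecutive chosen bridges. It is $r$-clean and contains a full stretch, so it is a barrier. Its exit edge is a bridge of $\mathcal A_j$. Hence the original subpath crosses this edge in the same direction as $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:green}]
Assume $\Omega_z$ and put $u=G^z\delta_0$. Let $W_0$ be the set of vertices that can be reached from $0$ without crossing the exit edge of a barrier outward. Then $W_0\subset B(0,KL)$. Put $W=\cC(0)\setminus W_0$.

Every open edge from $W_0$ to $W$ is the exit edge $\{y',y^+\}$ of a barrier $S$, with $y^+\in W$. Let $J,J'$ be the currents of $u$ for $S$, as in \eqref{eq:current}. Multiply $(H-z)u=0$ by $\bar u$, sum over $W$, and take imaginary parts. This gives
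\[
\eta\sum_{x\in W}|u(x)|^2=\sum\im\big(\overline{u(y^+)}J'\big)=\sum\im\big(\overline{u(y')}J'\big),
\]
where the sums on the right run over the open edges from $W_0$ to $W$.

Since $0\notin S$, we have $u(y')=-g_S(y,y')J+g_S(y',y')J'$. The second term contributes with a negative sign, because $\im g_S(y',y')>0$. Also $|J|,|J'|\le C/\eta$, and there are at most $CT^d$ edges in the sum. Therefore
\begin{equation}\label{eq:fixedz}
\sum_{\dd(0,x)>KL}|G^z(x,0)|^2\le CT^d\eta^{-3}e^{-K},\qquad KL\le\rho(z)K^{4001}.
\end{equation}

Put $K_*=K^{4002}$, which is a fixed power of $\log T$. Apply \eqref{eq:fixedz} on a grid of spacing $T^{-N-3}$ in $\{|\operatorname{Re}z|\le8da_+\}$, and use $\|G^z-G^{z'}\|\le\eta^{-2}|z-z'|$. This proves the theorem in that range, with $(\log T)^{C_*}=K_*$.

For the remaining $z$ we have $|z|\ge2\|H\|$. Since $H^k\delta_0$ is supported in $B(0,k)$, the Neumann series bounds the left side in Theorem~\ref{thm:green} by $C2^{-K_*}|z|^{-2}$.
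\end{proof}

\section{Lower Bound on the Quantum Dynamics}\label{sec:lower}

In the last two sections $N$ is large, depending on $q$ and $d$. We work on the event $\mathcal G_T$ on which (G1), (G2), (G5), (G6) and the conclusion of Theorem~\ref{thm:green} hold. Its complement has probability $O(T^{-N})$ under both measures.

We need one standard resistance estimate. Suppose that $x\in\Lambda$, $n\le T$ and $\partial B(x,n)\ne\emptyset$. Then, for every $\kappa>0$,
\begin{equation}\label{eq:res}
G^{-\kappa}(x,x)\le\frac{2n}{a_-}+\frac{2K}{\kappa n^2}.
\end{equation}
Indeed, $|\phi(x)|^2\le2|\phi(v)|^2+2na_-^{-1}\langle\phi,H\phi\rangle$ for each $v\in B(x,n)$. Average over $v$, use (G2), and recall that $G^{-\kappa}(x,x)=\sup_\phi|\phi(x)|^2/\langle\phi,(H+\kappa)\phi\rangle$.

\begin{proposition}\label{prop:lower}
Let $\rho=\eta^{-1/3}$. On $\mathcal G_T\cap\{\partial B(0,2\rho)\ne\emptyset\}$ we have $M^q_T\ge K^{-C}\rho^{q/2-2}$.
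\end{proposition}

\begin{proof}
Let $z=E+i\eta$ with $|E|\le\eta$. Put $u=G^z\delta_0$ and $B=B(0,2K_*\rho)$. Sum the equation $(H-z)u=\delta_0$ over $B$. The divergence form of $H$ leaves only boundary terms, and these are negligible by Theorem~\ref{thm:green}. Thus $|1+z\sum_Bu|\le1/2$, and
\begin{equation}\label{eq:l1}
\sum_{x\in B}|u(x)|\ge\frac1{3\eta}=\frac{\rho^3}3 .
\end{equation}

For $E'\ge0$ we have $|E'-z|\ge(E'+\eta)/3$. Every $x\in B$ satisfies $\partial B(x,\rho)\ne\emptyset$. The spectral theorem and \eqref{eq:res} now give
\[
|u(x)|\le3\,G^{-\eta}(x,x)^{1/2}\,G^{-\eta}(0,0)^{1/2}\le CK\rho .
\]
Let $A=\{x\in B:\|x\|_\infty\le\rho^{1/2}/K\}$. By (G6), $|A|\le\rho^2K^{-3}$. So $A$ contributes at most $CK^{-2}\rho^3$ to \eqref{eq:l1}. By Cauchy--Schwarz and (G1),
\[
\sum_{x\in B\setminus A}|u(x)|^2\ge\frac{c\,\eta^{-2}}{|B|}\ge K^{-C}\eta^{-2}\rho^{-2}.
\]
Finally, Parseval's identity gives
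\[
M^q_T=\frac\eta\pi\int_\R\sum_x|x|^q|G^{E+i\eta}(x,0)|^2\,dE .
\]
Restrict the integral to $|E|\le\eta$ and the sum to $B\setminus A$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:mean} and~\ref{thm:iic}]
Under $\P$, the event in Proposition~\ref{prop:lower} has probability at least $c/\rho$, by \eqref{eq:KN}. Hence $\E M^q_T\ge K^{-C}T^{q/6-1}$.

Under $\PI$ the cluster is infinite, so $M^q_T\ge K^{-C}T^{q/6-2/3}$ on $\mathcal G_T$. This gives the bound in expectation. By Borel--Cantelli it also holds almost surely for all large integers $T$. It extends to real $T$ because $M^q_T\ge\frac12M^q_{\lfloor T\rfloor}$.

For small $q$ it remains to bound the moments below by a constant. If $0$ is not isolated, then $\delta_0$ is not an eigenvector. By Wiener's theorem the time average of $|\psi_t(0)|^2$ then tends to a number less than $1$. So $\liminf_{T}M_T^q>0$, and Fatou's lemma gives the same for the expectations.
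\end{proof}

\section{Upper Bound on the Quantum Dynamics}\label{sec:upper}

We avoid time averaging by integrating along a horizontal line in the complex plane, as in \cite{DT}.

\begin{proposition}\label{prop:upper}
On $\mathcal G_T$, for $0<t\le T$ and $R\ge K_*$,
\[
\sum_{\dd(0,x)>R}|\psi_t(x)|^2\le K^CR^{-2}\,\one\{\partial B(0,R)\ne\emptyset\}\,\one\{R\le K_*\eta^{-1/3}\}+CT^{-2N}.
\]
\end{proposition}

\begin{proof}
We may assume that $\partial B(0,R)\ne\emptyset$. For $x\ne0$, Fourier inversion gives
\[
\psi_t(x)=\frac1{2\pi i}\int_\R e^{-itz}G^z(x,0)\,dE,\qquad z=E+i\eta,
\]
and $|e^{-itz}|\le2$. Put $\kappa=(K_*/R)^3\le1$. If $|z|\ge\kappa$, then $K_*\rho(z)\le R$. By Theorem~\ref{thm:green}, this part of the integral has norm $O(T^{-N})$ on $\{\dd(0,x)>R\}$.

If $R>K_*\eta^{-1/3}$, nothing else is left. Otherwise the remaining part is $\chi(H)\delta_0$, where for $E'\ge0$
\[
|\chi(E')|\le\int_{-\kappa}^{\kappa}\frac{dE}{|E'-E-i\eta|}\le C\log T\,\frac{\kappa}{E'+\kappa}.
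\]
Apply \eqref{eq:res} with $n=R/K_*=\kappa^{-1/3}$. We obtain
\[
\|\chi(H)\delta_0\|^2\le C(\log T)^2\kappa\,G^{-\kappa}(0,0)\le CK^2(K_*/R)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:mean} and~\ref{thm:iic}]
Let $t\le T$. The Taylor series of $e^{-itH}$ shows that the mass of $\psi_t$ outside $B(0,R)$ is at most $4^{-R}$ when $R\ge CT$. In particular $M^q(t)\le CT^q$ for every configuration.

On $\mathcal G_T$, split the sum over $x$ into the shells $R<\dd(0,x)\le2R$ with $R=2^jK_*$. Use (G5) and Proposition~\ref{prop:upper}. For large $N$ this gives
\begin{equation}\label{eq:shell}
M^q(t)\le K^C\Big(1+\sum_{R=2^jK_*\le K_*\eta^{-1/3}}R^{q/2-2}\,\one\{\partial B(0,R)\ne\emptyset\}\Big).
\end{equation}
The sum has $O(\log T)$ terms. Under $\P$ each indicator has expectation at most $C/R$, so $\E M^q(t)\le K^CT^{(q-6)_+/6}$.

Under $\PI$ we bound the indicators by $1$, and get $M^q(t)\le K^CT^{(q-4)_+/6}$ on $\mathcal G_T$. The same bound holds in expectation. By Borel--Cantelli it holds almost surely for all large integers $T$ and all $t\le T$.

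Taking $T=\lceil t\rceil$ gives the bounds without time averaging. Integrating them in $t$ gives the bounds on $M^q_T$.
\end{proof}

The statement about $\dd(0,x)$ in Remark~\ref{rem:main} has the same proof. One omits (G5) in \eqref{eq:shell}, and takes $A=B(0,\rho K^{-2})$ in Proposition~\ref{prop:lower}.

\appendix

\section{Proofs of the Percolation Estimates}\label{sec:app}

Below, BK refers to the van den Berg--Kesten inequality. Let $p'=p(1-\eps)$ with $0<\eps\le1/2$. We need the bound
\begin{equation}\label{eq:sub}
\P_{p'}(\partial B(x,n)\ne\emptyset)\le C\eps^{-1}e^{-c\eps n}.
\end{equation}
A sharper form is in \cite[Section 4]{Hut}, and here is a short proof. By \eqref{eq:HMS}, $\chi:=\E_{p'}|\cC(0)|\le C/\eps$. Let $\Phi(n)\le\chi$ be the supremum, over $x$ and over subgraphs of $\Z^d$, of the expected number of vertices at finite distance at least $n$ from $x$. For $1\le j\le k$, a vertex at distance at least $n+k$ is reached from some vertex of $\partial B(x,j)$ outside $B(x,j-1)$, at distance at least $n$. So the expected number of such vertices is at most $\E_{p'}|\partial B(x,j)|\,\Phi(n)$. Averaging over $j$ gives $\Phi(n+k)\le(\chi/k)\Phi(n)$. Take $k=\lceil e\chi\rceil$ and iterate.

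\subsection{Proof of Lemma~\ref{lem:good}}
It suffices to bound the probability of failure for fixed $x$ and $n$.

\emph{(G1) and (G6).} We use the tree-graph method \cite{AN,Aiz}. Any $k$ points of $B(x,n)$ are joined to $x$ by a tree made of $2k-1$ edge-disjoint open paths, each of length at most $n$. There are at most $(2k)^k$ shapes of such trees. By BK and \eqref{eq:KN}, $\E|B(x,n)|^k\le(Ckn^2)^k$.

For (G6) put $\varphi(w)=\min\{1,(n/|w|)^{d-2}\}$. By \eqref{eq:tau},
\[
\sum_{v\in[-n,n]^d}\tau(w-v)\le Cn^2\varphi(w),\qquad\sum_v\tau(w-v)\varphi(v)^2\le Cn^2\varphi(w).
\]
Summing each tree from its leaves gives $\E|\cC(0)\cap[-n,n]^d|^k\le(Ckn^4)^k$. In both cases Markov's inequality with $k=\lfloor cK\rfloor$ bounds the probability of failure by $Ce^{-cK}$.

\emph{(G2).} The claim is trivial for $n\le K$. Otherwise take $\eps=K^{1/2}/n$. We change the measure along an exploration, as in \cite{DM}. The failure event $F$ is decided by the first $2dn^2/K$ edges examined in a breadth-first search from $x$. The likelihood ratio of $\P$ to $\P_{p'}$ for these edges has second moment at most $(1+C\eps^2)^{2dn^2/K}\le C$ under $\P_{p'}$. By Cauchy--Schwarz and \eqref{eq:sub},
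\[
\P(F)\le C\,\P_{p'}(F)^{1/2}\le CTe^{-cK^{1/2}}.
\]

\emph{(G3).} Put $\eps=K/n$ and $r=nK^{-2}$. Suppose that some geodesic from $x$ violates (G3). Delete each open edge independently with probability $\eps$; the result has law $\P_{p'}$. For each edge of the geodesic that lies on an open cycle of length at most $r$, fix one such cycle. The probability that both this edge and another edge of its cycle are deleted is at most $\eps^2r$.

By the Harris inequality, the endpoints of the geodesic remain connected with probability at least
\[
(1-\eps)^{c_1n}(1-\eps^2r)^n\ge e^{-2c_1K-2}.
\]
Their distance is then still at least $n$. By \eqref{eq:sub}, the probability of failure is at most $CTe^{2c_1K-cK}$. Choose $c_1=c/4$.

\emph{(G4).} This is a variant of the fluctuation argument of Aizenman, Kesten and Newman \cite{AKN}. Fix an edge $\{v,v'\}$ and remove it from the lattice. Let $D$ and $D'$ be the clusters of $v$ and $v'$, and suppose that they differ.

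Explore $D$, and add up $\omega_e-p$ over the edges examined. This is a martingale with bounded increments, stopped after at most $2d|D|$ steps. A second such martingale is obtained by first revealing $D'$, and then exploring $D$ using only edges not yet examined. By Azuma's inequality, outside an event of probability $CTe^{-K/2}$, both martingales are bounded by $(Kk)^{1/2}$ at all times $k\le2dT$.

The edges counted in the first sum but not in the second are exactly those between $D$ and $D'$, and they are all closed. So $p$ times their number is at most $2(2dK|D|)^{1/2}$.

\emph{(G5).} Take $\eps=1/(2n)$. An open path of length at most $n$ survives the deletion with probability at least $1/2$. By \eqref{eq:HMS},
\[
\P(\dd(0,v)\le n)\le2\tau_{p'}(v)\le Ce^{-c|v|/\sqrt n}.
\]
This is at most $Ce^{-cK}$ if $|v|>K\sqrt n$.\qed

\subsection{Proof of Lemma~\ref{lem:annulus}}
Let $r=L^{3/4}$. Suppose that a given vertex $w$ lies on a near-cycle of length at least $r$. There are at least $cr^3$ ways to choose three more vertices on it. Together with $w$, they cut it into five edge-disjoint paths. Sum over the three vertices and the two endpoints, and apply BK. This gives
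\begin{equation}\label{eq:polygon}
\P(w\text{ lies on a near-cycle of length at least }r)\le Cr^{-3}\sup_v\tau^{*5}(v)\le Cr^{-3}.
\end{equation}
The fivefold convolution is bounded by \eqref{eq:tau}, because $d>10$.

Let $\mathcal F_j$ be generated by the exploration of all edges that touch $B(0,j-1)$. It determines $\partial B(0,j)$, and it does not reveal any edge of $\mathcal A_j$. The graph $\mathcal A_j$ is $\mathcal F_{j+L+1}$-measurable. If it is not $r$-clean, some vertex of $\partial B(0,j)$ is joined to a long near-cycle in $\mathcal A_j$ by a path in $\mathcal A_j$ of length at most $L$. Stop this path when it first meets the near-cycle. By BK, \eqref{eq:KN} and \eqref{eq:polygon},
\[
\P(\mathcal A_j\text{ is not $r$-clean}\mid\mathcal F_j)\le C|\partial B(0,j)|\,Lr^{-3}.
\]

For $1\le i\le K/4$, let $j_i$ be the first $j\in[3iL,(3i+1)L]$ with $|\partial B(0,j)|\le K^3L$. These are stopping times, and they all exist on (G1). Given $\mathcal F_{j_i}$, the annulus $\mathcal A_{j_i}$ fails to be clean with probability at most $CK^3L^{-1/4}\le1/2$. Also $j_i+L+1\le j_{i+1}$. So the probability that all $j_i$ exist and none of these annuli is clean is at most $2^{-\lfloor K/4\rfloor}$.\qed

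\end{document}
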